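\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\pr}{\mathrm{Pr}}

\title{Counting Egyptian Fractions via Partial Fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Conlon, Fox, He, Mubayi, Pham, Suk and Verstra\"ete determined the exponential growth rate of the number of subsets of $\{1,\dots,n\}$ whose reciprocals add up to a given positive rational. We give a short elementary proof of their theorem, in which the main step consists of two partial fraction expansions followed by a binary expansion.
\end{abstract}

\section{Introduction}

An Egyptian fraction is a sum of distinct unit fractions. Every positive rational can be written in this form in infinitely many ways, and many questions in the area (see the survey~\cite{BE22}) ask what happens when the denominators are restricted.

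One such question, due to Erd\H{o}s and Graham~\cite[Page 36]{ErGr}, asks for the number of subsets of $[n]=\{1,\dots,n\}$ whose reciprocals add up to $1$. An upper bound of $2^{cn+o(n)}$ with $c\approx 0.91117$ was given on MathOverflow~\cite{T17} in 2017, and Steinerberger~\cite{St24} later gave a proof of the bound $2^{0.93n}$. The matching lower bound was found independently in 2024 by Liu and Sawhney~\cite{LS24} and by Conlon, Fox, He, Mubayi, Pham, Suk and Verstra\"ete~\cite{CFH}. The first proof uses the circle method. The second, which treats every positive rational, removes prime powers from a denominator one at a time, relying on a structure theorem for subset sums~\cite{CFP}.

The purpose of this paper is to give an elementary proof of the general result. We write $h(p)=-p\log_2p-(1-p)\log_2(1-p)$ for the binary entropy function and $s(A)=\sum_{a\in A}1/a$.

\begin{theorem}[\cite{CFH}]\label{thm:main}
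Fix a rational $x>0$. Let $\lambda$ be the unique real solution of the first equation below, and define $c_x$ by the second:
\begin{equation}\label{eq:def}
\int_0^1\frac{dy}{y(1+e^{\lambda/y})}=x,\qquad c_x=\int_0^1h\left(\frac{1}{1+e^{\lambda/y}}\right)dy.
\end{equation}
Then $2^{c_xn+o(n)}$ sets $A\subseteq[n]$ satisfy $s(A)=x$. The constant $c_x$ increases strictly from $c_0=0$, tends to $1$ as $x\to\infty$, and has $c_1\approx0.91117$.
\end{theorem}

As in~\cite{CFH}, we first count the sets with $s(A)\le x$ and then use a reservoir of $o(n)$ integers to make the sum exact. The first step is the standard exponential weighting argument (compare~\cite{T17,LS24}). The simplification lies in the second. Our reservoir is just an initial segment of $[n]$, and we write down a representation of the whole deficit $x-s(A)$ at once. We expand the deficit in partial fractions and then expand each numerator again, which gives a sum of unit fractions with small multiplicities. We then remove the repetitions by writing these multiplicities in binary. There are no exponential sums and no iteration over primes, and the only facts about primes that we need are Chebyshev's estimates.

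\section{Counting through exponential weights}

For real $x\ge0$, let $M_n(x)$ be the number of sets $A\subseteq[n]$ with $s(A)\le x$. We define $c_x$ by~\eqref{eq:def} for all real $x>0$ and put $c_0=0$ and $c_\infty=1$. The goal of this section is the following estimate.

\begin{lemma}\label{lem:count}
$M_n(x)=2^{c_xn+o(n)}$, uniformly for $x\ge0$.
\end{lemma}

We begin with the properties of $c_x$. Throughout the section, $p(y)=1/(1+e^{\lambda/y})$.

\begin{lemma}\label{lem:c}
For each $x>0$, the first equation in~\eqref{eq:def} has a unique real solution $\lambda$, and it is positive. The function $x\mapsto c_x$ is continuous and strictly increasing on $[0,\infty]$, and
\begin{equation}\label{eq:c}
c_x\ln2=\lambda x+\int_0^1\ln(1+e^{-\lambda/y})\,dy.
\end{equation}
\end{lemma}

\begin{proof}
The first integral in~\eqref{eq:def} is finite exactly when $\lambda>0$. As $\lambda$ runs from $0$ to $\infty$, each value $p(y)$ decreases strictly and continuously from $1/2$ to $0$. By monotone and dominated convergence, the two integrals in~\eqref{eq:def} therefore decrease strictly and continuously, the first from $\infty$ to $0$ and the second from $1$ to $0$. This proves everything except~\eqref{eq:c}, which follows by integrating the identity
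\[
h(p(y))\ln2=p(y)\ln\frac{1-p(y)}{p(y)}-\ln(1-p(y))=\frac{\lambda p(y)}{y}+\ln(1+e^{-\lambda/y}).\qedhere
\]
\end{proof}

Numerical evaluation at $x=1$ gives $\lambda\approx0.127191$ and $c_1\approx0.91117$, as recorded in~\cite{CFH,LS24}.

\begin{proof}[Proof of Lemma~\ref{lem:count}]
Fix $x>0$ and the corresponding $\lambda$. The functions $\ln(1+e^{-\lambda/y})$, $p(y)/y$ and $p(y)/y^2$ extend continuously to $[0,1]$, so their Riemann sums converge. Form a random set $X\subseteq[n]$ by including each $a$ independently with probability $p(a/n)$. By~\eqref{eq:c}, every $A\subseteq[n]$ has
\begin{equation}\label{eq:prob}
\pr[X=A]=\frac{e^{-\lambda ns(A)}}{\prod_{a=1}^n(1+e^{-\lambda n/a})}=e^{\lambda n(x-s(A))}\,2^{-c_xn+o(n)},
\end{equation}
where the $o(n)$ term does not depend on $A$. Summing over the sets with $s(A)\le x$ gives $M_n(x)\le2^{c_xn+o(n)}$.

For the lower bound, note that
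\[
\mathbb{E}[s(X)]=\frac1n\sum_{a=1}^n\frac{p(a/n)}{a/n}=x+o(1),\qquad
\mathrm{Var}(s(X))\le\frac1{n^2}\sum_{a=1}^n\frac{p(a/n)}{(a/n)^2}=O(1/n).
\]
By Chebyshev's inequality, there are $\delta_n\to0$ such that $|s(X)-x|\le\delta_n$ with probability at least $1/2$. By~\eqref{eq:prob}, each outcome in this event has probability at most $2^{-c_xn+o(n)}$. Hence $M_n(x')\ge2^{c_xn-o(n)}$ for every fixed $x'>x$. Letting $x$ increase to $x'$ and using the continuity of $c_x$, we conclude that $f_n(x):=n^{-1}\log_2M_n(x)$ tends to $c_x$ for every $x>0$.

Finally, $f_n$ is nondecreasing, with $f_n(0)=0$ and $f_n(\infty)=1$. Given $k$, choose $x_0,\dots,x_k\in[0,\infty]$ with $c_{x_j}=j/k$. Then $|f_n(x)-c_x|\le1/k+\max_j|f_n(x_j)-c_{x_j}|$ for all $x$, so the convergence is uniform.
\end{proof}

\section{Subset sums of unit fractions}

Let $L_t$ denote the least common multiple of $1,\dots,t$. Throughout this section, $Q$ is a sufficiently large integer and $\ell=\lceil\log_2Q\rceil$. The following result, which will absorb the deficit, says that every multiple of $1/L_Q$ of moderate size is an Egyptian fraction with denominators not much larger than $Q$.

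\begin{theorem}\label{thm:rep}
If $r$ is an integer multiple of $1/L_Q$ and $1/\ell\le r\le(\ln Q)/3$, then $r=s(B)$ for some $B\subseteq[2\ell^5Q]$.
\end{theorem}

Statements of this kind are not new. The closest is due to Martin~\cite[Proposition 5]{Ma00}, who built on work of Croot~\cite{Cr99} and used exponential sums to eliminate one prime power at a time. What we add is a direct proof, which draws on some familiar devices. Auxiliary denominators made from integers of logarithmic size were used by Bleicher and Erd\H{o}s~\cite{BE76}. Multiplying by a power of two and reading off binary digits goes back at least to Stewart~\cite{St54} (see also~\cite{Ep21}). An expansion whose digits are themselves expanded appears in Bloom and van Doorn's simplification~\cite{BvD} of OpenAI's bound on the length of Egyptian fractions.

We will use Chebyshev's lower bound in the form $L_t\ge2^t$ for $t\ge7$ (see~\cite{Na82}). We also need the following form of the partial fraction expansion.

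\begin{lemma}\label{lem:pf}
Let $t\ge1$ and $b$ be integers. Every integer multiple of $1/L_t$ can be written as $\sum_{m=1}^tu_m/m$, where the $u_m$ are integers and $b\le u_m<b+m$ for $2\le m\le t$.
\end{lemma}

\begin{proof}
The integers $L_t/m$ with $m\in[t]$ have greatest common divisor $1$, so B\'ezout's identity gives a representation with integer coefficients. For $m\ge2$, we may change $u_m$ by any multiple of $m$ and compensate by changing $u_1$.
\end{proof}

The numerators in this expansion can be as large as $t$. The key observation is that a second application of the lemma makes them polylogarithmic, while the denominators grow by only a logarithmic factor.

\begin{lemma}\label{lem:twice}
Every integer multiple $z$ of $1/L_Q$ can be written as $\sum_{k=1}^{\ell Q}w_k/k$, where the $w_k$ are integers and $0\le w_k\le\ell^2$ for $2\le k\le\ell Q$.
\end{lemma}

\begin{proof}
Let $D=L_\ell$, so that $D\ge2^\ell\ge Q$. Applying Lemma~\ref{lem:pf} to $Dz$ with $t=Q$ and $b=\ell D$, we get
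\[
z=\sum_{q=1}^Q\frac1q\cdot\frac{u_q}{D},\qquad\text{where }\ \ell\le\frac{u_q}{D}<\ell+1\ \text{ for }q\ge2.
\]
Applying it to each $u_q/D$ with $t=\ell$ and $b=0$, we get
\[
\frac{u_q}{D}=\sum_{m=1}^\ell\frac{u_{q,m}}{m},\qquad\text{where }\ 0\le u_{q,m}<m\ \text{ for }m\ge2.
\]
The terms with $m\ge2$ in the last sum add up to a number in $[0,\ell-1]$, so $1\le u_{q,1}\le\ell$ when $q\ge2$. Thus $z=\sum_{q,m}u_{q,m}/(qm)$, and every coefficient other than $u_{1,1}$ lies in $[0,\ell]$. Since each $k$ equals $qm$ for at most $\ell$ pairs $(q,m)$, we may take $w_k=\sum_{qm=k}u_{q,m}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rep}]
Suppose first that $r<1$. In this case, we will find a set $B$ consisting of even numbers. Let $W$ be the power of two with $\ell^4\le W<2\ell^4$, and use Lemma~\ref{lem:twice} to write $Wr=\sum_{k=1}^{\ell Q}w_k/k$. The coefficient $w_1$ is nonnegative like the others, because
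\[
\sum_{k=2}^{\ell Q}\frac{w_k}{k}\le\ell^2\ln(\ell Q)\le\ell^3\le Wr.
\]
Dividing by $W$ and grouping the terms according to the odd part $g$ of $k$ gives
\[
r=\sum_{g\text{ odd}}\frac{\gamma_g}{g},\qquad\text{where }\ \gamma_g=\sum_{i\ge0:\ 2^ig\le\ell Q}\frac{w_{2^ig}}{2^iW}.
\]
Each $\gamma_g$ lies in $[0,1)$, since $\gamma_1\le r<1$ and $\gamma_g\le2\ell^2/W<1$ for $g\ge3$. Moreover, the denominator of a nonzero $\gamma_g$ is a power of two not exceeding $W\ell Q/g$. The binary expansion of $\gamma_g$ therefore expresses $\gamma_g/g$ as a sum of distinct fractions $1/(2^jg)$ with $j\ge1$ and $2^jg\le W\ell Q\le2\ell^5Q$. Different odd numbers $g$ give different denominators, so together these fractions represent $r$ as required.

If $r\ge1$, subtract $1/3,1/5,1/7,\dots$ in turn until the remainder first drops below $1$. This uses only denominators up to $Q$, since the reciprocals of the odd numbers in $[3,Q]$ add up to $(\ln Q)/2-O(1)>r$. The remainder is a multiple of $1/L_Q$ in $[2/3,1)$, so the first case represents it with even denominators, none of which has already been used.
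\end{proof}

\section{Absorption}

We now deduce a uniform version of the count in Theorem~\ref{thm:main}. Call a positive integer \emph{$t$-powersmooth} if no prime power exceeding $t$ divides it. For integer $t$, this just means that it divides $L_t$.

\begin{theorem}\label{thm:uniform}
The number of sets $A\subseteq[n]$ with $s(A)=x$ is $2^{c_xn+o(n)}$, uniformly over all rationals $x$ with $1/\ln n\le x\le(\ln n)/4$ whose denominator is $n/(\ln n)^6$-powersmooth.
\end{theorem}

A fixed positive rational meets these conditions once $n$ is large, so this result and Lemma~\ref{lem:c} imply Theorem~\ref{thm:main}. It also contains the uniform lower bound of~\cite[Theorem 4]{CFH}, where $\eps\le x\le\xi(\eps)\ln n$ and the denominator is $(n^{1-\eps}/2)$-powersmooth.

From now on, let $Q=\lfloor n/(\ln n)^6\rfloor$. We need the standard fact that almost all integers up to $n$ are $Q$-powersmooth.

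\begin{lemma}\label{lem:smooth}
All but $o(n)$ elements of $[n]$ divide $L_Q$.
\end{lemma}

\begin{proof}
An element of $[n]$ which does not divide $L_Q$ has the form $kq$, where $q$ is a prime power with $Q<q\le n/k$. By Chebyshev's upper bound, there are $O(t/\ln t)$ prime powers up to $t$. The number of such elements is therefore at most
\[
\sum_{k\le n/Q}O\left(\frac{n}{k\ln Q}\right)=O\left(\frac{n\ln\ln n}{\ln n}\right).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
The upper bound follows from Lemma~\ref{lem:count}. For the lower bound, let $\ell=\lceil\log_2Q\rceil$ and take $n$ large enough that $1/\ell\le1/\ln n$ and $(\ln n)/4\le(\ln Q)/3$. Our reservoir is $R=[2\ell^5Q]$, which has size $O(n/\ln n)$. Let $U$ be the set of divisors of $L_Q$ in $[n]\setminus R$. By Lemma~\ref{lem:smooth}, $|U|=n-o(n)$.

Consider any $A\subseteq U$ with $s(A)\le x-1/\ell$. The deficit $x-s(A)$ is a multiple of $1/L_Q$ lying in $[1/\ell,(\ln Q)/3]$, so Theorem~\ref{thm:rep} gives $B\subseteq R$ with $s(A\cup B)=x$. Since $A=(A\cup B)\cap U$, different choices of $A$ give different representations of $x$.

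It remains to count the choices of $A$. Intersecting a subset of $[n]$ with $U$ does not increase its reciprocal sum, and each subset of $U$ arises in this way from $2^{n-|U|}$ subsets of $[n]$. By Lemma~\ref{lem:count}, the number of choices is thus at least
\[
2^{-(n-|U|)}M_n(x-1/\ell)=2^{c_{x-1/\ell}\,n-o(n)}=2^{c_xn-o(n)},
\]
where the last step uses that $c_x$, being continuous on $[0,\infty]$, is uniformly continuous on $[0,\infty)$. None of the error terms depends on $x$, so the proof is complete.
\end{proof}

\end{document}
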